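\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Cosmetic crossing changes and totally knotted Seifert surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the generalized nugatory crossing conjecture for knots with a unique minimal genus Seifert surface, provided that the exterior of the surface has incompressible boundary and contains no crossing annuli. Every Seifert matrix is realized by infinitely many such knots. The proof rests on a positivity theorem for multitwists on the boundary of a handlebody. As an application, a knot that is $2$-adjacent to one of these knots is either isotopic to it or has larger genus.

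\smallskip
\noindent{\it Keywords:} crossing change, Dehn twist, handlebody, mapping class group, Seifert surface.

\smallskip
\noindent{\it Mathematics Subject Classification:} 57K10, 57K20, 57K30.
\end{abstract}

\maketitle

\section{Introduction}

It is not known whether a crossing change can preserve the type of a knot for any reason other than the obvious one. In this paper we show that it cannot for a class of knots defined by the topology of their Seifert surfaces, with no restriction on their Seifert forms.

Let $D\subset S^3$ be a disc whose interior meets a knot $K$ in two points of opposite sign. Inserting $q\neq0$ full twists into the two strands through $D$ is a \emph{generalized crossing change} of order $q$; ordinary crossing changes are the case $|q|=1$. The change is \emph{nugatory} if the \emph{crossing circle} $\partial D$ bounds a disc in the complement of $K$. A conjecture of Lin \cite[Problem 1.58]{Kirby} says that a crossing change which preserves the knot type is nugatory, and the same is expected for every order.

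The conjecture holds for the unknot \cite{Ga,ST}, for $2$-bridge knots \cite{To}, and for fibered knots by a theorem of Kalfagianni \cite{Kal}. It also holds for genus one knots with non-trivial Alexander polynomial \cite{BFKP,Ito} and for Whitehead doubles of prime non-cable knots \cite{BK}. Extending work of Lidman and Moore \cite{LM}, Lee \cite{Lee} recently proved it for knots whose branched double cover is an L-space. For an arbitrary knot he showed that, if a crossing change preserves the knot type, then the crossing arc lifts to a null-homologous knot in that cover. This condition is empty when the Alexander polynomial is trivial.

A Seifert surface $S$ has a handlebody neighborhood $V=S\times[-1,1]$, and its \emph{exterior} is $X=\overline{S^3\setminus V}$. The surface is \emph{totally knotted} if it has positive genus and $\partial X$ is incompressible in $X$. This is the opposite extreme from a fiber, whose exterior is a handlebody.

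\begin{defi}
The manifold $X$ has \emph{no crossing annuli} if any two curves on $\partial X$, each of which is a boundary component of an essential annulus in $X$, can be isotoped to be disjoint.
\end{defi}

This holds, for example, if $X$ has no essential annuli. We call two Seifert surfaces \emph{equivalent} if an orientation preserving homeomorphism of $S^3$ takes one to the other.

\begin{theo}\label{theo:main}
Let $K$ be a knot with a unique minimal genus Seifert surface up to equivalence. Suppose that this surface is totally knotted and that its exterior has no crossing annuli. Then a generalized crossing change on $K$, of any order, produces a knot isotopic to $K$ only if it is nugatory.
\end{theo}

The isotopy in Theorem \ref{theo:main} is not required to respect orientations of the knots. Every Seifert matrix is realized by infinitely many knots satisfying the hypotheses (Proposition \ref{pro:examples}). In particular, the theorem covers infinitely many knots with trivial Alexander polynomial in each positive genus.

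The proof begins as in \cite{Kal}. By Gabai's work, a crossing change that preserves $K$ is a twist along an arc in a minimal genus Seifert surface $S$, and so is a twist along a disc in $V$. Uniqueness of $S$ then gives a homeomorphism of $S^3$ which preserves $V$ and acts on it as a product of disc twists of one sign and a map $f\times\id$. The map $f$ is unknown and may have infinite order. We study this homeomorphism from both sides of $\partial V$. Since it extends over $X$, some power of it restricts to a multitwist of $\partial V$ whose exponents sum to zero. Its form on $V$ forces the same sum to be non-zero, whatever $f$ is. This last assertion is Theorem \ref{theo:positive}. It takes the place of Kotschick's theorem on commutators \cite{Ko} in the argument of \cite{Kal}.

Recall from \cite{KL} that $K$ is \emph{$2$-adjacent} to $K'$ if $K$ has two disjoint generalized crossings such that changing either one, or both, gives $K'$. The next result is the analogue of \cite[Theorem 1.2]{Kal}.

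\begin{theo}\label{theo:adj}
Let $K'$ satisfy the hypotheses of Theorem \ref{theo:main}. If $K$ is $2$-adjacent to $K'$ and not isotopic to it, then $g(K)>g(K')$.
\end{theo}

These results fall short of the full conjecture. They complement the theorems of \cite{Kal} and \cite{Lee} and do not contain them. Remark \ref{remark:limits} explains where the method stops.

Section 2 contains the positivity theorem, and Section 3 describes the homeomorphisms of $X$. Theorem \ref{theo:main} is proved in Section 4. In Section 5 we construct examples, and in Section 6 we prove Theorem \ref{theo:adj}. All manifolds and maps are piecewise linear or smooth.

\section{Multitwists on the boundary of a handlebody}

\subsection{The total exponent}
Let $\Sigma$ be a closed oriented surface of genus at least two, and let $T_c$ be the right-handed Dehn twist about a curve $c\subset\Sigma$. Homology is taken with real coefficients in this section. We choose the sign of the intersection form so that
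\[
T_c(x)=x+\ip{c}{x}\,c,\qquad x\in H_1(\Sigma).
\]
A \emph{multitwist} is a mapping class $\mu=T_{c_1}^{e_1}\cdots T_{c_k}^{e_k}$, where $k\geq0$, the $e_j$ are non-zero, and the $c_j$ are disjoint, essential and pairwise non-isotopic. This expression is unique up to order \cite[Chapter 3]{FM}. Thus the \emph{total exponent}
\[
e(\mu)=e_1+\dots+e_k
\]
is well defined.

Suppose that $\Sigma$ bounds an oriented $3$-manifold. A Dehn twist along a properly embedded disc $D$ restricts to $T_{\partial D}^{\pm1}$ on $\Sigma$; we write $\tau_D$ for the one that restricts to $T_{\partial D}$. A Dehn twist along a properly embedded annulus with boundary $a\cup b$ restricts to $(T_aT_b^{-1})^{\pm1}$. We will use the following theorem of McCullough.

\begin{theo}[\cite{McC}]\label{theo:McC}
Suppose that a homeomorphism of a compact orientable $3$-manifold restricts on the boundary to a multitwist about curves $c_1,\dots,c_k$. Then on the boundary it is isotopic to a product of Dehn twists along disjoint discs and annuli, each of whose boundary circles is isotopic to some $c_j$.
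\end{theo}

For the rest of this section $S$ is a compact connected oriented surface with non-empty boundary and $\chi(S)<0$. We put $V=S\times[-1,1]$, $\Sigma=\partial V$ and $\pi=\pi_1(V)$. A \emph{meridian} is an essential simple closed curve on $\Sigma$ that bounds a disc in $V$. By Dehn's lemma, every other essential simple closed curve is non-trivial in the free group $\pi$.

\begin{defi}
A homeomorphism $\psi$ of $V$ is \emph{positive} if
\begin{equation}\label{eq:positive}
\psi=\tau_{D_1}\cdots\tau_{D_n}\circ(f\times\id),\qquad n\geq1,
\end{equation}
where the $D_i$ are essential discs in $V$, not necessarily disjoint, and $f$ is an orientation preserving homeomorphism of $S$.
\end{defi}

A conjugate of $\tau_D$ by an orientation preserving homeomorphism is again a right-handed disc twist. Hence, for $d\geq1$, the power $\psi^d$ is positive, with an expression that still begins with $\tau_{D_1}$.

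\begin{theo}\label{theo:positive}
If a positive homeomorphism of $V$ restricts on $\Sigma$, up to isotopy, to a multitwist $\mu$, then $e(\mu)>0$.
\end{theo}

\begin{exam}
The individual exponents of $\mu$ need not be positive. If four meridians $a,b,c,d$ bound a four-holed sphere in $\Sigma$, then the lantern relation reads $T_xT_y=T_aT_bT_cT_dT_z^{-1}$, and all seven curves are meridians.
\end{exam}

Separating twists act trivially on $H_1(\Sigma)$, so the theorem cannot be read off from that group. We use the familiar device of passing to the homology of finite covers.

\subsection{Homology of finite covers}
Let $\Lambda$ be the kernel of $H_1(\Sigma)\to H_1(V)$. It is a Lagrangian subspace containing the class of every meridian. The following lemma eliminates the unknown map $f$.

\begin{lem}\label{lem:square}
Let $\psi$ be as in \eqref{eq:positive}. If $x\in H_1(\Sigma)$ and $\psi(x)-x\in\Lambda$, then
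\[
\ip{\psi(x)}{x}=\sum_{i=1}^n\ip{\partial D_i}{x}^2 .
\]
\end{lem}

\begin{proof}
The reflection $r(s,t)=(s,-t)$ reverses the orientation of $\Sigma$. So its $(\pm1)$-eigenspaces $H^\pm\subset H_1(\Sigma)$ are complementary and isotropic, hence Lagrangian. Since $r$ acts trivially on $H_1(V)$, we have $H^-\subset\Lambda$, and therefore $H^-=\Lambda$.

Write $x=x^++x^-$ accordingly. The map $F=f\times\id$ commutes with $r$, so it preserves $H^+$ and $H^-$. The classes $\partial D_i$ lie in the isotropic subspace $H^-$, which gives
\[
\psi(x)=F(x^+)+F(x^-)+\sum_i\ip{\partial D_i}{F(x^+)}\,\partial D_i .
\]
The hypothesis now says that $F(x^+)=x^+$. Thus
\[
\ip{\psi(x)}{x}=\ip{x^+}{x^-}+\ip{F(x^-)}{x^+}+\sum_i\ip{\partial D_i}{x}^2 .
\]
Finally $\ip{F(x^-)}{x^+}=\ip{F(x^-)}{F(x^+)}=\ip{x^-}{x^+}$, so the first two terms cancel.
\end{proof}

From now on, fix $\psi$ as in \eqref{eq:positive} with $\psi|\Sigma$ isotopic to $\mu=T_{c_1}^{e_1}\cdots T_{c_k}^{e_k}$.

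Let $\Gamma\subset\pi$ be a characteristic subgroup of finite index $d$. Every finite index subgroup of $\pi$ contains such a subgroup. It determines a regular cover $\tilde V=\tilde S\times[-1,1]$, with connected boundary $\tilde\Sigma$ and Lagrangian $\tilde\Lambda\subset H_1(\tilde\Sigma)$. Let $m_j$ be the order of $c_j$ in $\pi/\Gamma$. The preimage of $c_j$ has $d/m_j$ components, and $\mu^d$ has the lift
\[
\tilde\mu=\prod_j\ \prod_{\tilde c\to c_j}T_{\tilde c}^{\,de_j/m_j},
\]
where the inner product runs over those components.

\begin{lem}\label{lem:cover}
If $x\in H_1(\tilde\Sigma)$ and $\tilde\mu(x)-x\in\tilde\Lambda$, then
\[
\ip{\tilde\mu(x)}{x}\ \geq\ \sum_{\tilde D}\ip{\partial\tilde D}{x}^2,
\]
where $\tilde D$ runs over the $d$ lifts of $D_1$.
\end{lem}

\begin{proof}
Write $\psi^d$ as a product of right-handed disc twists, beginning with $\tau_{D_1}$, composed with $f^d\times\id$. Each disc twist lifts to the product of the right-handed twists along the lifts of its disc. The map $f^d$ lifts to $\tilde S$ because $\Gamma$ is characteristic. Every deck transformation of $\tilde V$ has the form $g\times\id$. Hence every lift of $\psi^d$ is a positive homeomorphism of $\tilde V$ whose discs include all the lifts of $D_1$. One of these lifts restricts to $\tilde\mu$ up to isotopy, and we apply Lemma \ref{lem:square} to it.
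\end{proof}

Let $J$ be the set of indices $j$ for which $c_j$ is a meridian.

\begin{lem}\label{lem:nonempty}
The set $J$ is not empty.
\end{lem}

\begin{proof}
Suppose that it is empty, so that each $c_j$ has infinite order in $\pi$. The disc $D_1$ cuts $V$ into one or two handlebodies of positive genus; choose a non-trivial loop in each. Put $m=k+2$. Since $\pi$ is residually finite, we can choose $\Gamma$ so that these loops and all the $c_j$ have order at least $m$ in $\pi/\Gamma$.

Let $U\subset H_1(\tilde\Sigma)$ be the span of the components of the preimages of the $c_j$. Then $\dim U\leq kd/m$. Every $x\in U^\perp$ is fixed by $\tilde\mu$. By Lemma \ref{lem:cover}, it is therefore orthogonal to $\partial\tilde D$ for each lift $\tilde D$ of $D_1$. So all the classes $\partial\tilde D$ lie in $U$.

The $d$ lifts of $D_1$ cut $\tilde V$ into at most $2d/m$ pieces. Their classes in $H_2(\tilde V,\tilde\Sigma)\cong H^1(\tilde V)$ span a copy of the first cohomology of the dual graph, which has dimension at least $d-2d/m+1$. The boundary map $H_2(\tilde V,\tilde\Sigma)\to H_1(\tilde\Sigma)$ is injective. It follows that
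\[
\dim U\ \geq\ d-\frac{2d}{m}+1\ =\ \frac{kd}{m}+1,
\]
a contradiction.
\end{proof}

\subsection{Tight loops}
Choose disjoint discs $E_j\subset V$ with $\partial E_j=c_j$, for $j\in J$. Their lifts to the universal cover of $V$ are dual to the edges of a tree, and $\pi$ acts freely on the set of these edges.

Consider a loop $x$ on $\Sigma$, not necessarily simple, which misses $c_j$ for $j\notin J$ and is transverse to $c_j$ for $j\in J$. Let $n_j(x)$ be the number of times that it crosses $c_j$. We call $x$ \emph{tight} if the bi-infinite path covering $x$ in the universal cover of $V$ never crosses the same lifted disc twice in succession. Since the dual graph is a tree, this path then crosses each lifted disc at most once.

\begin{lem}\label{lem:tight}
If $x$ is tight, then $\sum_{j\in J}e_j\,n_j(x)\geq0$.
\end{lem}

\begin{proof}
We may assume that $x$ crosses some $c_j$. Let $w\in\pi$ be the class of $x$, and let $\varepsilon_1,\dots,\varepsilon_\ell$ be the lifted discs crossed during one period of the path covering $x$. The whole path crosses the discs $w^s\varepsilon_a$, for $s\in\mathbb Z$ and $1\leq a\leq\ell$, and these are all distinct.

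If $a\neq b$ and $\varepsilon_a,\varepsilon_b$ cover the same disc of $V$, there is a unique $g_{ab}\in\pi$ with $g_{ab}\varepsilon_b=\varepsilon_a$, and $g_{ab}\notin\langle w\rangle$. Cyclic subgroups of free groups are separable \cite{Hall}. So we can choose $\Gamma$ such that none of the finitely many $g_{ab}$ lies in $\langle w\rangle\Gamma$.

Let $m$ be the order of $w$ in $\pi/\Gamma$. The path projects to a loop $\tilde x$ on $\tilde\Sigma$ that covers $x$ with degree $m$. We claim that $\tilde x$ crosses each lift of each $E_j$ to $\tilde V$ at most once. Indeed, suppose that $w^s\varepsilon_a=\gamma w^t\varepsilon_b$ with $\gamma\in\Gamma$. Then $w^{-s}\gamma w^t$ lies in $\langle w\rangle\Gamma$ and takes $\varepsilon_b$ to $\varepsilon_a$. Hence $a=b$ and $w^{-s}\gamma w^t=1$, so that $s\equiv t\pmod m$. This proves the claim.

The loop $\tilde x$ misses the preimage of $c_j$ for $j\notin J$, and $m_j=1$ for $j\in J$. Therefore
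\[
\tilde\mu(\tilde x)-\tilde x=d\sum_{j\in J}e_j\sum_{\tilde c\to c_j}\ip{\tilde c}{\tilde x}\,\tilde c\ \in\ \tilde\Lambda .
\]
By the claim, $\sum_{\tilde c\to c_j}\ip{\tilde c}{\tilde x}^2=m\,n_j(x)$. Lemma \ref{lem:cover} now gives
\[
0\ \leq\ \ip{\tilde\mu(\tilde x)}{\tilde x}=dm\sum_{j\in J}e_j\,n_j(x).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:weights}
Let $j_0\in J$. Put $n_j=4$ for $j\in J\setminus\{j_0\}$, and let $n_{j_0}$ be $2$ or $6$. Then there is a finite collection of tight loops which together cross $c_j$ exactly $n_j$ times, for each $j\in J$.
\end{lem}

\begin{proof}
Mark $n_j$ points on $c_j$ for each $j\in J$, and cut $\Sigma$ along all of $c_1,\dots,c_k$. In each resulting piece $P$ we will join the marked points in pairs by paths. These paths may intersect each other and themselves. We only require that a lift of each path to the universal cover of $V$ has its ends on two different lifted discs. The paths then fit together to form the required loops.

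Suppose first that $\pi_1(P)\to\pi$ is non-trivial. Pair the marked points on each boundary circle of $P$ among themselves. Join each pair by a path in $P$ which, when closed up inside the corresponding disc $E_j$, is non-trivial in $\pi$. Such paths satisfy the requirement.

Suppose next that $\pi_1(P)\to\pi$ is trivial. Then every boundary circle of $P$ is a meridian, and $P$ capped off with discs bounds a component of $V$ cut along the $E_j$. This component is a handlebody whose fundamental group injects into $\pi$ and is the image of $\pi_1(P)$. So it is a ball, and $P$ is planar. The $c_j$ are essential and pairwise non-isotopic, so $P$ has at least three boundary circles.

Each of these circles carries $4$ marked points, except for at most two which carry $n_{j_0}$. The total number of points is even, and no circle carries more than half of them. Hence they can be paired so that the two points of each pair lie on different circles. Join each pair by any path in $P$. A lift of such a path stays on one side of every lifted disc. If both of its ends were on the same lifted disc, they would thus lie over the same boundary circle of $P$. So the requirement holds here too.
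\end{proof}

\subsection{Proof of Theorem \ref{theo:positive}}
By Lemma \ref{lem:nonempty} we can choose $j_0\in J$. Summing the inequality of Lemma \ref{lem:tight} over each of the two collections given by Lemma \ref{lem:weights}, we obtain
\[
4\sum_{j\in J}e_j\pm2e_{j_0}\geq0
\]
for both signs. Hence $\sum_{j\in J}e_j\geq|e_{j_0}|/2>0$.

By Theorem \ref{theo:McC}, $\mu$ is the restriction of a product of twists along disjoint discs and annuli in $V$. The discs contribute only to exponents $e_j$ with $j\in J$. The two boundary circles of an annulus are homotopic in $V$, so either both are meridians or neither is, and they receive opposite exponents. Therefore $\sum_{j\notin J}e_j=0$, and $e(\mu)>0$. \qed

\section{Homeomorphisms of Seifert surface exteriors}

On the other side of $\partial V$ we use Johannson's theorem.

\begin{theo}[{\cite[Corollary 27.6]{Joh}}]\label{theo:Joh}
Let $X$ be a compact, orientable, irreducible $3$-manifold, other than a ball, with non-empty incompressible boundary. The Dehn twists along essential annuli and tori generate a subgroup of finite index in the mapping class group of $X$.
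\end{theo}

\begin{lem}\label{lem:zero}
Let $X$ be the exterior of a totally knotted Seifert surface, and suppose that $X$ has no crossing annuli. Then every homeomorphism of $X$ has a positive power whose restriction to $\partial X$ is isotopic to a multitwist $\mu$ with $e(\mu)=0$.
\end{lem}

\begin{proof}
The manifold $X$ is irreducible, since its complement in $S^3$ is connected. By Theorem \ref{theo:Joh}, a positive power of the given homeomorphism is isotopic to a product of twists along finitely many essential annuli and tori. The torus twists are the identity on $\partial X$, and each annulus twist restricts to a map of the form $T_aT_b^{-1}$. By hypothesis, any two of the curves that occur can be made disjoint. Their geodesic representatives in a hyperbolic metric on $\partial X$ are then equal or disjoint. So the product is a multitwist, and each annulus contributes zero to its total exponent.
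\end{proof}

\section{Crossing changes and disc twists}

\subsection{Twisting a Seifert surface}
Let $S$ be a Seifert surface for a knot $K$. Identify it with $S\times\{0\}$ in $V=S\times[-1,1]\subset S^3$, so that $K$ lies on $\Sigma=\partial V$. A properly embedded arc $\alpha\subset S$ gives a disc $D_\alpha=\alpha\times[-1,1]$. Pushing $\partial D_\alpha$ slightly out of $V$ gives a crossing circle $L$ for $K$. For $q\neq0$ put
\[
S(\alpha,q)=\tau_{D_\alpha}^{\,q}(S)\subset V\subset S^3 .
\]
With the appropriate sign convention for the order, this is a Seifert surface for the knot obtained from $K$ by the generalized crossing change of order $q$ along $L$.

If $\alpha$ is parallel into $\partial S$, then $\partial D_\alpha$ bounds a disc in $\Sigma$. Pushing that disc out of $V$ shows that the crossing change is nugatory. Otherwise we call $\alpha$ \emph{essential}, and then $D_\alpha$ is an essential disc in $V$.

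\begin{theo}\label{theo:surface}
Let $S$ be a totally knotted Seifert surface whose exterior has no crossing annuli. If $\alpha\subset S$ is essential and $q\neq0$, then $S(\alpha,q)$ is not equivalent to $S$.
\end{theo}

\begin{proof}
Reversing the orientation of $S^3$ if necessary, we may assume that $q>0$. Write $\tau=\tau_{D_\alpha}$. Suppose that an orientation preserving homeomorphism $\Phi$ of $S^3$ takes $S$ to $S(\alpha,q)$.

Both $\Phi|V$ and $\tau^q$ are product neighborhoods of $S(\alpha,q)$. By uniqueness of such neighborhoods, we can isotope $\Phi$ so that $\Phi(V)=V$ and
\[
\Phi|V=\tau^q\circ G,\qquad G=f\times(\pm\id),
\]
where $f$ is a homeomorphism of $S$. The map $G$ preserves the orientation of $V$, so $G\tau G^{-1}$ is the right-handed twist along $D_{f(\alpha)}$. Thus
\[
\Phi^2|V=\tau_{D_\alpha}^{\,q}\,\tau_{D_{f(\alpha)}}^{\,q}\circ(f^2\times\id)
\]
is positive, and so is $\Phi^{2N}|V$ for every $N\geq1$.

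The map $\Phi^2$ also preserves the exterior $X$ of $S$. By Lemma \ref{lem:zero}, there is $N\geq1$ such that $\Phi^{2N}|\Sigma$ is isotopic to a multitwist of total exponent zero. This contradicts Theorem \ref{theo:positive}.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}
We need the following consequence of Gabai's theorem on Dehn filling and the Thurston norm \cite{Ga}. It is Proposition 5.4 of \cite{Kal} together with the discussion preceding it, and it does not assume that the knot is fibered. See also \cite{ST,KL}.

\begin{pro}\label{pro:Gabai}
Suppose that a non-nugatory generalized crossing change of order $q$ along a disc $D$ takes $K$ to an isotopic knot $K'$. Then $K$ has a Seifert surface $S$ that misses $\partial D$ and meets $D$ in a single arc $\alpha$, such that $S$ and $S(\alpha,q)$ have minimal genus for $K$ and $K'$ respectively.
\end{pro}

Let $K$ be as in Theorem \ref{theo:main}, and suppose that it admits such a crossing change. Take $S$ and $\alpha$ from Proposition \ref{pro:Gabai}. The arc $\alpha$ is essential because the change is not nugatory. An ambient isotopy from $K'$ to $K$ carries $S(\alpha,q)$ to a minimal genus Seifert surface of $K$. By the uniqueness hypothesis, $S(\alpha,q)$ is equivalent to $S$. This contradicts Theorem \ref{theo:surface}. \qed

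\begin{remark}\label{remark:limits}
Each hypothesis enters at one point. If $K$ has inequivalent minimal genus Seifert surfaces, the isotopy need not return $S(\alpha,q)$ to $S$. If $\partial X$ compresses, twists along discs in $X$ can have non-zero total exponent. If $X$ has compressing discs or crossing annuli, $\Phi|\Sigma$ may have a pseudo-Anosov component, and then Theorem \ref{theo:positive} does not apply. We do not know how to remove any of these hypotheses in general.
\end{remark}

\section{Knots with a prescribed Seifert matrix}

The knots of Theorem \ref{theo:main} are plentiful. The construction below uses a standard argument with distances in the curve complex. It serves only to verify uniqueness; no condition on distance is needed in the theorem itself.

\begin{pro}\label{pro:examples}
Let $g\geq1$, and let $A$ be an integral $2g\times2g$ matrix with $\det(A-A^T)=1$. There are infinitely many knots of genus $g$ with Seifert matrix $A$ that satisfy the hypotheses of Theorem \ref{theo:main}.
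\end{pro}

\begin{proof}
Choose a handlebody $V\subset S^3$ of genus $2g$ whose exterior $X$ is hyperbolic with totally geodesic boundary. Neighborhoods of Suzuki's Brunnian graphs give examples in every genus \cite{PZ,Ush}. Then $\Sigma=\partial X$ is incompressible in $X$, there are no essential annuli or tori in $X$, and the mapping class group of $X$ is finite. By Haken's finiteness theorem (see \cite[Chapter 6]{Mat}), $X$ contains only finitely many isotopy classes of connected, orientable, incompressible and $\partial$-incompressible surfaces with $\chi\geq1-2g$. Let $\mathcal B$ be the finite set of isotopy classes of their essential boundary curves.

Write $V=S\times[-1,1]$, where $S$ has genus $g$ and one boundary component. Choose a basis of $H_1(S;\mathbb Z)$ in which the Seifert matrix differs from $A$ by a symmetric matrix. A twist along an arc changes the Seifert form by $\pm a\otimes a$, where $a\in H^1(S;\mathbb Z)$ is dual to the arc. Every primitive class $a$ occurs, and these forms generate all integral symmetric forms. So, without changing $V$, we may assume that $S$ has Seifert matrix $A$.

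Choose two separating discs $D,D'\subset V$ whose boundaries fill $\Sigma$, and put $\theta=\tau_D\tau_{D'}^{-1}$. Then $\theta|\Sigma$ is pseudo-Anosov \cite[Chapter 14]{FM} and acts trivially on $H_1(\Sigma;\mathbb Z)$. The surfaces $S_n=\theta^n(S)$ all have exterior $X$ and Seifert matrix $A$. They are incompressible because $\Sigma$ is incompressible in $X$. Put $K_n=\partial S_n\subset\Sigma$. By \cite{MM}, for large $n$ the distance from $K_n$ to $\mathcal B$ in the curve complex of $\Sigma$ exceeds $2g$.

For such $n$, suppose that some minimal genus Seifert surface of $K_n$ is not isotopic to $S_n$. Kakimizu \cite{Kak} showed that any two incompressible Seifert surfaces are joined by a sequence of incompressible Seifert surfaces in which consecutive terms are disjoint and no genus exceeds the larger of the two given genera. Hence there is an incompressible Seifert surface $F$ of genus at most $g$ that is disjoint from $S_n$ and not isotopic to it. We may regard $F$ as properly embedded in $X$ with $\partial F=K_n$; it is then not parallel into $\Sigma$.

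A $\partial$-compression of a connected incompressible surface that is not boundary parallel leaves a component with the same two properties. That component has smaller first Betti number. Its boundary curves are essential, and they can be isotoped off the previous boundary. After at most $2g$ such steps we reach a $\partial$-incompressible surface. So $K_n$ is within distance $2g$ of $\mathcal B$, a contradiction. Thus $S_n$ is the unique minimal genus Seifert surface of $K_n$.

Finally, if $K_n$ and $K_{n'}$ are isotopic, with $n,n'$ large, then uniqueness gives a homeomorphism of $X$ taking the curve $K_n$ to the curve $K_{n'}$. These curves are pairwise non-isotopic on $\Sigma$, and the mapping class group of $X$ is finite. So the $K_n$ represent infinitely many knot types.
\end{proof}

\section{Adjacency}

We follow the approach of \cite[Section 6]{Kal}. Suppose that $K$ is $2$-adjacent to $K'$ through generalized crossing changes of orders $q_1,q_2$ along disjoint discs $D_1,D_2$. Kalfagianni and Lin \cite[Theorem 3.1]{KL} showed that the least genus of a Seifert surface for $K$ disjoint from $\partial D_1\cup\partial D_2$ is $\max\{g(K),g(K')\}$. As in \cite[Section 6]{Kal}, a surface $S$ of this genus can be chosen to meet each $D_i$ in a single arc $\alpha_i$.

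\begin{proof}[Proof of Theorem \ref{theo:adj}]
Suppose that $g(K)\leq g(K')$, so that $S$ has genus $g(K')$. The surfaces $S_1=S(\alpha_1,q_1)$ and $S_{12}=S_1(\alpha_2,q_2)$ are then minimal genus Seifert surfaces for knots isotopic to $K'$. By hypothesis they are equivalent and totally knotted, and their exteriors have no crossing annuli.

By Theorem \ref{theo:surface}, the arc $\alpha_2$ is not essential in $S_1$. The twist along $\alpha_1$ is a homeomorphism from $S$ to $S_1$ fixing $\alpha_2$, so $\alpha_2$ is not essential in $S$ either. The crossing change along $D_2$ is therefore nugatory for $K$. Since it turns $K$ into $K'$, the two knots are isotopic.
\end{proof}

\end{document}
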